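\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\core}{\mathrm{c}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title[Cartan subalgebras in free products]{A short proof of the absence of Cartan subalgebras in free product von Neumann algebras}
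\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Boutonnet, Houdayer and Raum that a free product $(M_1,\varphi_1)\ast(M_2,\varphi_2)$ with respect to faithful normal states has no Cartan subalgebra when $\dim M_1\geq 2$ and $\dim M_2\geq 3$. The same argument yields their theorems on Cartan subalgebras of amalgamated free products. It uses no deformation, no approximation property and no structure theorem for free products. The main point is that, in the semifinite case, the pinchings of the first-letter projection by finer and finer partitions in an abelian subalgebra converge weakly. This follows from a Cotlar identity.
\end{abstract}

\maketitle

\section{Introduction and main results}

A von Neumann subalgebra $A\subset M$ is \emph{regular} if its normalizer $\mathcal N_M(A)=\{u\in\cU(M): uAu^*=A\}$ generates $M$. It is \emph{with expectation} if it is the range of a faithful normal conditional expectation. A maximal abelian subalgebra with both properties is a \emph{Cartan subalgebra}. Feldman and Moore \cite{FM} showed that, in the separable case, Cartan subalgebras of $M$ correspond to descriptions of $M$ as the twisted von Neumann algebra of a countable nonsingular equivalence relation.

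Voiculescu \cite{Vo} used free entropy to show that the free group factors admit no such description. Ozawa and Popa \cite{OP} found a second proof, based on deformation/rigidity theory and the complete metric approximation property. Popa and Vaes \cite{PV} developed that method into a dichotomy theorem for normalizers in all tracial crossed products by free groups. Ioana \cite{Io} combined their theorem with the deformation of \cite{IPP} to treat tracial amalgamated free product (AFP) von Neumann algebras. In the nontracial setting, Houdayer and Ricard \cite{HR} dealt with free products of amenable algebras, and Boutonnet, Houdayer and Raum \cite{BHR} settled the general case. The purpose of this paper is to prove the results of \cite{BHR} by a direct argument.

\subsection*{Statement of the main results}

All von Neumann algebras below are $\sigma$-finite. The principal result is \cite[Theorem A]{BHR}.

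\begin{letterthm}\label{thmA}
For $i\in\{1,2\}$, let $\varphi_i$ be a faithful normal state on a von Neumann algebra $M_i$. If $\dim M_1\geq 2$ and $\dim M_2\geq 3$, then there is no Cartan subalgebra in $(M,\varphi)=(M_1,\varphi_1)\ast(M_2,\varphi_2)$.
\end{letterthm}

One more lemma gives the other three main theorems of \cite{BHR}, under somewhat weaker hypotheses. Popa's relation $\preceq_M$ is recalled in Section \ref{sec-prelim}.

\begin{letterthm}\label{thmB}
Let $(M,E)=(M_1,E_1)\ast_B(M_2,E_2)$ be an amalgamated free product with respect to faithful normal conditional expectations, where $B$ is finite and $M_2\neq B$. Suppose that one of the following holds.
\begin{itemize}
\item $B$ is amenable and $M_1$ has no amenable direct summand.
\item $B$ is of type ${\rm I}$ and $M_1$ has no type ${\rm I}$ direct summand.
\end{itemize}
Then $M$ is nonamenable and every Cartan subalgebra $A\subset M$ satisfies $A\preceq_M B$.
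\end{letterthm}

Both cases of \cite[Theorem B]{BHR} fall under the first alternative. The second one applies to equivalence relations. A countable nonsingular equivalence relation $\cR$ is \emph{recurrent} if its restriction to every nonnegligible set has infinite classes almost everywhere, or equivalently, if $\rL(\cR)$ has no type ${\rm I}$ direct summand. An action is recurrent if its orbit equivalence relation is.

\begin{letterthm}\label{thmC}
Let $\cR=\cR_1\ast\cR_2$ be a countable nonsingular ergodic equivalence relation on a standard measure space $(X,\mu)$. Suppose that $\cR_1$ is recurrent and that $\cR_2$ is not almost everywhere trivial. Then $\rL(\cR)$ is nonamenable and all its Cartan subalgebras are unitarily conjugate to $\rL^\infty(X)$. Consequently, $\rL(\cR)$ determines $\cR$ up to isomorphism.
\end{letterthm}

\begin{letterthm}\label{thmD}
Let $\Gamma=\Gamma_1\ast_\Sigma\Gamma_2$ be a countable group, with $\Sigma$ finite and $\Gamma_2\neq\Sigma$. Let $\Gamma\curvearrowright(X,\mu)$ be a free ergodic nonsingular action on a standard measure space whose restriction to $\Gamma_1$ is recurrent. Then all Cartan subalgebras of $\rL^\infty(X)\rtimes\Gamma$ are unitarily conjugate to $\rL^\infty(X)$.
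\end{letterthm}

In \cite[Theorems C and D]{BHR}, recurrence is assumed on both sides.

\subsection*{Comments on the proofs}

The proof of Theorem \ref{thmA} in \cite{BHR} deforms the continuous core of $M$ inside a crossed product by $\F_2$, applies the dichotomy of \cite{PV}, and excludes both alternatives by means of \cite{IPP} and random walks on $\F_2$. It also relies on \cite{HR} and on Ueda's structure theorem for free products \cite{Ue11}. The simplest earlier approach known to us is that of Vaes \cite{Va}, carried over to semifinite algebras in \cite{HU}. It simplifies the return from the crossed product, but still needs \cite{PV}, \cite{IPP} and the random walks. We use none of these results. Our proof of Theorem \ref{thmA} takes as given only standard von Neumann algebra theory and the basic properties of amalgamated free products recalled in Section \ref{sec-prelim}.

Here is the argument when $(M,\tau)=M_1\ast M_2$ is tracial and $A\subset M$ is a diffuse Cartan subalgebra. Let $P$ be the projection of $\rL^2(M)$ onto the words that begin in $M_1$. We show that for every $x\in M$, the limit
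\[
s(x)=\lim_\pi\sum_{e\in\pi}\|P(xe)\|_2^2
\]
exists along the net of \emph{all} finite partitions of unity $\pi$ in $A$. The reason is that, by a Cotlar identity, any two cluster points $a,a'$ of the net $\sum_{e\in\pi}ex^*Pxe$ satisfy a relation of the form $2\re\langle a,a'\rangle=\alpha+\beta'$, where $\alpha$ depends only on the first limiting process and $\beta'$ only on the second. This forces $a=a'$.

The normalizer of $A$ permutes the partitions, and we deduce that $s(xu)=s(x)$ for $u\in\mathcal N_M(A)$. Hence $s(x)=\tau(x^*hx)$ for some $h\in M$. The element $h$ inherits the linear inequalities satisfied by $P$, and these are paradoxical inside $M$. For instance, if $M_i=\rL(\Gamma_i)$, they give $\tau(1-h)\leq 1/|\Gamma_1|$ and $\tau(h)\leq 1/|\Gamma_2|$. In the nontracial case, we construct $h$ in the continuous core and average it over the dual action.

Several ingredients come from earlier work. Lemma \ref{cotlar} is a form of the free Cotlar identity of Mei and Ricard \cite[Section 3.1]{MR}, who used it to bound free Hilbert transforms on $\rL^p$. Lemma \ref{inside} combines Popa's central vector argument \cite{Po} with the averaging argument in Ozawa's proof of solidity \cite{Oz}. The passage to the core follows \cite{HR,HV} and \cite[Proposition 2.10]{BHR}. We prove all of these in the form needed. The plan of attaching to $A$ a canonical boundary object, which the normalizer must then preserve, is modelled on Adams's work on equivalence relations \cite{Ad}. Playing such an object against a paradoxical decomposition is also the idea behind proper proximality \cite{BIP}, where invariance comes from the weak compactness of \cite{OP}. The new step is Lemma \ref{convergence}, which takes the place of weak compactness.

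\tableofcontents

\section{Preliminaries}\label{sec-prelim}

Inner products are linear in the first variable. We write $\rL^2(M)$ for the standard form of $M$, with conjugation $J$ and right action $\xi x=Jx^*J\xi$. The centralizer of a faithful normal state $\varphi$ is denoted by $M^\varphi$. Amenable means injective.

\subsection{Intertwining techniques}

This subsection is not needed for Theorem \ref{thmA}. Let $A,B\subset M$ be von Neumann subalgebras, where $B$ is finite and with expectation $E_B$. By \cite[Theorem 2.3]{HV}, we have $A\npreceq_M B$ if and only if there is a net $w_k\in\cU(A)$ such that $E_B(xw_ky)\to0$ $\ast$-strongly for all $x,y\in M$. The reader may take this as the definition. For Theorems \ref{thmC} and \ref{thmD}, we also use Popa's conjugacy criterion in the form of \cite[Theorem 2.5]{HV}: two Cartan subalgebras $A,B$ of a factor $M$ with $A\preceq_M B$ are unitarily conjugate.

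\subsection{Amalgamated free product von Neumann algebras}

Let $(M,E)=(M_1,E_1)\ast_B(M_2,E_2)$, where the expectations are faithful and normal. We refer to \cite[Section 2]{Ue99} for the construction and the facts in this paragraph. A \emph{reduced word of type $(i,j)$} is a product $x_1\cdots x_n$, with $n\geq1$, $x_k\in\ker E_{i_k}$, $i_k\neq i_{k+1}$, $i_1=i$ and $i_n=j$. The expectation $E$ vanishes on reduced words, and together with $B$ they span a $\sigma$-weakly dense $\ast$-subalgebra of $M$. The modular group of a faithful normal state $\varphi=\varphi\circ E$ preserves $M_i$. So there is a faithful normal conditional expectation $E_{M_i}:M\to M_i$, and the centralizer of $\varphi|M_i$ lies in $M^\varphi$.

Freeness gives an orthogonal decomposition
\[
\rL^2(M)=\rL^2(B)\oplus\cH_1\oplus\cH_2,
\]
where $\cH_i$ is the closed span of the vectors $w\xi$, with $\xi\in\rL^2(B)$ and $w$ a reduced word that begins in $M_i$. Let $e_B,P_1,P_2$ be the corresponding projections. They commute with $B$. Put
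\[
P=P_1,\qquad R_1=1-P,\qquad R_2=P.
\]
The range of $R_j$ involves no word that begins in $M_j$. A reduced word $w$ of type $(i,j)$ therefore maps it into $\cH_i$, and
\begin{equation}\label{pingpong}
R_i\,w\,R_j=0.
\end{equation}
In particular, $R_ixR_i=E(x)R_i$ for $x\in M_i$.

Call a finite family $(m_k)$ a \emph{Bessel family} if the matrix $[E(m_k^*m_l)]_{k,l}$ has norm at most $1$. For such a family in $M_i$, the row $X=(m_kR_i)_k$ satisfies $X^*X=[E(m_k^*m_l)R_i]_{k,l}\leq1$. Thus
\begin{equation}\label{besselR}
\sum_k m_kR_im_k^*\leq1.
\end{equation}
We ask whether these relations have a solution inside $M$.

\begin{df}
Let $z\in M$ be a central projection. An \emph{orientation} of $z$ is a pair $(h_1,h_2)$ of positive elements of $B'\cap M$ such that $h_1+h_2=z$ and
\begin{equation}\label{besselh}
\sum_k m_kh_im_k^*\leq 1\quad\text{for $i\in\{1,2\}$ and every Bessel family $(m_k)$ in $M_i$.}
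\end{equation}
\end{df}

The name refers to orienting the edges of a Bass--Serre tree so that at most one edge leaves each vertex.

\begin{lem}\label{easy}
\begin{enumerate}
\item If $Mz$ is amenable, then $z$ has an orientation.
\item If $z$ and $1-z$ have orientations, then so does $1$.
\item If $(h_1,h_2)$ is an orientation of $1$, $\{i,j\}=\{1,2\}$ and $M_j\neq B$, then $h_i\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply a conditional expectation from $\mathbf B(z\rL^2(M))$ onto $Mz$ to $zR_1z$ and $zR_2z$.

(2) For an orientation of $z$, the sum in \eqref{besselh} is at most $z$. So the two orientations can be added.

(3) Choose $m\in\ker E_j$ of norm $1$. Then $(1,m)$ is a Bessel family. If $h_i=0$, then $h_j=1$ and \eqref{besselh} gives $1+mm^*\leq1$, which is false.
\end{proof}

\subsection{Hilbert bimodules}

Let $B\subset N$ be with expectation $E$. The $N$-$N$-bimodule $\rL^2(N)\otimes_B\rL^2(N)$ is obtained from $N\otimes_{\rm alg}\rL^2(N)$ by separation and completion, with
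\[
\langle x\otimes\xi,y\otimes\eta\rangle=\langle E(y^*x)\xi,\eta\rangle,\qquad a(x\otimes\xi)b=ax\otimes\xi b.
\]
The left action of $N$ extends to a normal representation $T\mapsto T\otimes1$ of the basic construction $\langle N,B\rangle=(JBJ)'$, which commutes with the right action (see \cite[Section IX.3]{Ta}).

\subsection{Noncommutative flow of weights}\label{sec-core}

We use the following standard facts \cite[Chapters X and XII]{Ta}. The continuous core $\core(M)$ contains $M$ and carries a faithful normal semifinite trace $\Tr$. Each faithful normal state $\psi$ on $M$ gives an identification $\core(M)=M\rtimes_{\sigma^\psi}\R$, and hence unitaries $\lambda_\psi(t)$ that implement $\sigma^\psi$ and generate $\core(M)$ together with $M$. The trace is semifinite on $\lambda_\psi(\R)''$. The fixed point algebra of the dual action is $M$. Averaging that action with an invariant mean on $\R$ gives a conditional expectation $F:\core(M)\to M$, which need not be normal.

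If $M=M_1\ast_BM_2$ and $\varphi=\varphi\circ E$, we form all cores with respect to $\varphi$. By \cite[Theorem 5.1]{Ue99},
\[
\core(M)=\core(M_1)\ast_{\core(B)}\core(M_2),
\]
and the expectation onto $\core(B)$ extends $E$. This amalgamated free product is \emph{semifinite}, meaning that $\Tr$ is semifinite on the amalgam and is preserved by the expectation onto it.

\section{Pinching inside semifinite AFP von Neumann algebras}

In this section, $(\cM,E)=\cM_1\ast_{\cB}\cM_2$ is a semifinite amalgamated free product with trace $\Tr$. Put $\rL^2(\cM)=\rL^2(\cM,\Tr)$ and $\fn=\cM\cap\rL^2(\cM)$. To distinguish it from a product of operators, we write $T[y]$ for the image of a vector $y\in\fn$ under an operator $T$. Thus $e_{\cB}[y]=E(y)$ and $J[y]=y^*$.

\begin{theo}\label{semifinite}
Let $z\in\cM$ be a central projection and $A\subset\cM z$ a regular abelian von Neumann subalgebra such that $\Tr$ is semifinite on $\cC=A'\cap\cM z$. Suppose that there is a net $w_k\in\cU(A)$ with
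\begin{equation}\label{mixing}
\lim_k\|E(xw_ky)\|_2=0\quad\text{for all }x,y\in\fn.
\end{equation}
Then $z$ has an orientation.
\end{theo}

We keep these assumptions until the end of the section.

\subsection{A Cotlar identity}

Let $Q=JPJ$ be the projection onto the words that end in $\cM_1$.

\begin{lem}\label{cotlar}
For all $b\in\fn$ and all selfadjoint $y\in\fn$,
\[
\big\langle (y-E(y))P[b],P[b]\big\rangle=2\re\big\langle Q[y]\,b,P[b]\big\rangle-\big\langle PQ[y],bb^*\big\rangle.
\]
\end{lem}

\begin{proof}
We prove that for every $y\in\fn$,
\[
\langle (y-E(y))P[b],P[b]\rangle=\langle Q[y]b,P[b]\rangle+\langle P[b],Q[y^*]b\rangle-\langle PQ[y],bb^*\rangle.
\]
If $y\in\cB$, both sides vanish. If $y$ is a reduced word of type $(i,j)$, then $P[y]=\delta_{i1}y$, $Q[y]=\delta_{j1}y$ and $Q[y^*]=\delta_{i1}y^*$. The formula then says that
\[
\langle (P-\delta_{i1})\,y\,(P-\delta_{j1})[b],b\rangle=0,
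\]
which holds by \eqref{pingpong}.

The left side is a normal functional of $y$, and the right side is a $\|\cdot\|_2$-bounded linear functional of $y$. If $q\in\cB$ is a projection of finite trace, both sides evaluated at $qyq$ are therefore normal functionals of $y\in\cM$. They agree on $\cB$ and on reduced words, hence on $\cM$. Now take $y\in\fn$ and let $q$ increase to $1$.
\end{proof}

\subsection{Convergence of the pinchings}

Let $\Pi$ be the set of finite partitions of $z$ into nonzero projections of $A$. It is directed by refinement: $\pi\leq\rho$ means that $\rho$ is finer than $\pi$. For $T\in\mathbf B(\rL^2(\cM))$ and a cofinal ultrafilter $\omega$ on $\Pi$, put
\[
\Psi_\pi(T)=\sum_{e\in\pi}eTe,\qquad \Psi_\omega(T)=\lim_{\pi\to\omega}\Psi_\pi(T),
\]
where the limit is $\sigma$-weak. The map $\Psi_\omega$ is positive and $A'$-bimodular, and its values commute with $A$. It sends $\cM$ into $\cC$, and
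\begin{equation}\label{trace}
\Tr(\Psi_\omega(y))=\Tr(zy)\quad\text{for }y\in\cM_+.
\end{equation}
Indeed, $\Tr(p\Psi_\pi(y)p)=\Tr(pyp)$ for every projection $p\in\cC$ of finite trace, and we let first $\pi\to\omega$ and then $p\nearrow z$.

\begin{lem}\label{inside}
Let $x,y\in\fn$.
\begin{enumerate}
\item $\lim_\pi\sum_{e\in\pi}\|E(xey)\|_2^2=0$.
\item $\Psi_\omega(x^*Px)\in\cC$ for every cofinal ultrafilter $\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We work in $\rL^2(\cM)\otimes_{\cB}\rL^2(\cM)$. For $a,b,c,d\in\fn$,
\[
|\langle w_k(a\otimes b)w_k^*,c\otimes d\rangle|\leq\|E(c^*w_ka)\|_2\,\|b\|_\infty\|d\|_2\to0.
\]
So $w_k\xi w_k^*\to0$ weakly for every vector $\xi$. The maps $\xi\mapsto\sum_{e\in\pi}e\xi e$ form a decreasing net of orthogonal projections. A vector $\xi$ that lies in all their ranges commutes with $A$ and satisfies $w_k\xi w_k^*=\xi$, so it is zero. These projections therefore converge strongly to $0$, and
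\[
\sum_{e\in\pi}\|E(xey)\|_2^2=\Big\langle\sum_{e\in\pi}e(y\otimes y^*)e,\;x^*\otimes x\Big\rangle\to0.
\]

(2) Part (1) says that $\Psi_\omega(x^*e_{\cB}x)=0$. Hence
\[
\Psi_\omega(x^*P_1x)=\Psi_\omega(x^*x)-\Psi_\omega(x^*P_2x).
\]
A reduced word that begins in $\cM_1$, multiplied on the right by an element of $\cM_2$, is a sum of reduced words that begin in $\cM_1$. So $P_1$ commutes with $J\cM_2J$, and so does the left side. In the same way, the right side commutes with $J\cM_1J$. Their common value lies in $(J\cM J)'=\cM$, and thus in $\cC$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{convergence}
For every $x\in\fn$, the net $(\Psi_\pi(x^*Px))_{\pi\in\Pi}$ converges $\sigma$-weakly.
\end{lem}

\begin{proof}
Put $T=x^*Px$ and $a_\omega=\Psi_\omega(T)\in\cC_+$. We must show that $a_\omega$ does not depend on $\omega$. If $p\in\cC$ is a projection of finite trace, replacing $x$ by $xp$ replaces $a_\omega$ by $pa_\omega p$. So we may assume that $x=xp$ for such a $p$. Then $a_\omega\in p\cC p\subset\fn$.

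Let $\pi\leq\rho$. For $f\in\rho$, write $f^\pi$ for the element of $\pi$ that dominates $f$. Apply Lemma \ref{cotlar} to $y=xf^\pi x^*$ and $b=xf$, and sum over $f\in\rho$. This gives
\begin{equation}\label{summed}
2\re\langle\eta_\pi,\zeta_\rho\rangle=\alpha(\pi)+\beta(\pi,\rho)-\varepsilon(\pi,\rho),
\end{equation}
where
\begin{gather*}
\eta_\pi=\sum_{e\in\pi}Q[xex^*]\,xe,\qquad
\zeta_\rho=\sum_{f\in\rho}P[xf]\,f,\qquad
\alpha(\pi)=\sum_{e\in\pi}\langle PQ[xex^*],xex^*\rangle,\\
\beta(\pi,\rho)=\sum_{f\in\rho}\|f^\pi x^*P[xf]\|_2^2,\qquad
\varepsilon(\pi,\rho)=\sum_{f\in\rho}\langle E(xf^\pi x^*)P[xf],P[xf]\rangle.
\end{gather*}
Both $|\alpha|$ and $\beta$ are bounded by $\|x\|_\infty^2\|x\|_2^2$. The summands of $\zeta_\rho$ are orthogonal, so $\|\zeta_\rho\|_2\leq\|x\|_2$. Given cofinal ultrafilters $\omega$ and $\nu$, we let first $\rho\to\nu$ and then $\pi\to\omega$ in \eqref{summed}.

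\emph{The left side.} We have $J\eta_\pi=\sum_{e\in\pi}ex^*P[xex^*]=\Psi_\pi(T)[x^*]$. So $\eta_\pi\to xa_\omega$ weakly along $\omega$. Since $a_\omega$ and $p$ commute with $A$,
\[
\langle xa_\omega,\zeta_\rho\rangle=\sum_{f\in\rho}\langle xfa_\omega,P[xfp]\rangle=\langle a_\omega,\Psi_\rho(T)[p]\rangle.
\]
If $\zeta_\nu$ denotes the weak limit of $\zeta_\rho$ along $\nu$, the left side of \eqref{summed} therefore tends to $2\re\langle xa_\omega,\zeta_\nu\rangle=2\re\langle a_\omega,a_\nu\rangle$.

\emph{The right side.} The limit $\alpha_\omega$ of $\alpha(\pi)$ does not depend on $\nu$. When $\pi$ is refined, each $f^\pi$ decreases, and so does $\beta(\pi,\rho)$. The net $\pi\mapsto\lim_{\rho\to\nu}\beta(\pi,\rho)$ is thus decreasing, and its limit $\beta_\nu$ does not depend on $\omega$. Finally, $E(xf^\pi x^*)$ is positive and commutes with $P$, so
\[
0\leq\varepsilon(\pi,\rho)\leq\sum_{f\in\rho}\langle E(xf^\pi x^*)xf,xf\rangle=\sum_{e\in\pi}\|E(xex^*)\|_2^2.
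\]
This tends to $0$ by Lemma \ref{inside}(1).

We have shown that $2\re\langle a_\omega,a_\nu\rangle=\alpha_\omega+\beta_\nu$ for all $\omega$ and $\nu$. It follows that
\[
2\|a_\omega-a_\nu\|_2^2=(\alpha_\omega+\beta_\omega)+(\alpha_\nu+\beta_\nu)-(\alpha_\omega+\beta_\nu)-(\alpha_\nu+\beta_\omega)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{semifinite}]
Fix $\omega$ and write $\Psi=\Psi_\omega$. By Lemma \ref{inside}(2), we can define positive quadratic forms on $\fn$ by
\[
s_i(x)=\Tr(\Psi(x^*R_ix)),\qquad i\in\{1,2\}.
\]
By \eqref{trace}, $s_1(x)+s_2(x)=\|zx\|_2^2$. So $s_i(x)=\langle h_i[x],x\rangle$ for positive operators $h_i\in\mathbf B(\rL^2(\cM))$ with $h_1+h_2=z$.

Let $u\in\mathcal N_{\cM z}(A)$. The map $\pi\mapsto u\pi u^*$ is an order automorphism of $\Pi$, and $\Psi_\pi(u^*Tu)=u^*\Psi_{u\pi u^*}(T)u$ for every $T$. Lemma \ref{convergence} therefore gives
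\[
\Psi(u^*x^*Pxu)=u^*\Psi(x^*Px)u,
\]
whence $s_2(xu)=s_2(x)$. So $h_2=zh_2z$ commutes with right multiplication by $u$. Since $A$ is regular, $h_2$ commutes with $J\cM J$. Thus $h_2$ and $h_1=z-h_2$ belong to $\cM$.

We have $s_i(vx)=s_i(x)$ for $v\in\cU(\cB)$, so $h_i$ commutes with $\cB$. If $(m_k)$ is a Bessel family in $\cM_i$, then \eqref{besselR} gives
\[
\sum_ks_i(m_k^*x)\leq\Tr(\Psi(x^*x))\leq\|x\|_2^2\quad\text{for all }x\in\fn.
\]
This is \eqref{besselh}.
\end{proof}

\section{Proofs of Theorems \ref{thmA} and \ref{thmB}}

\subsection{A general intermediate result}

We first remove the trace from Theorem \ref{semifinite}.

\begin{theo}\label{general}
Let $(M,E)=M_1\ast_BM_2$ be any amalgamated free product, $z\in M$ a central projection and $A\subset Mz$ a regular abelian von Neumann subalgebra with expectation. Suppose that there is a net $w_k\in\cU(A)$ such that $E(xw_ky)\to0$ strongly for all $x,y\in M$. Then $z$ has an orientation.
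\end{theo}

\begin{proof}
Put $\cM=\core(M)$ and $\cB=\core(B)$ as in Section \ref{sec-core}, and still write $E$ for the expectation of $\cM$ onto $\cB$. The projection $z$ is central in $\cM$. We check the hypotheses of Theorem \ref{semifinite} for $A\subset\cM z$.

Since $A$ is abelian and with expectation, there is a faithful normal state $\psi$ on $M$ with $A\subset M^\psi$. The unitaries $\lambda_\psi(t)$ commute with $A$. Hence $A$ is regular in $\cM z$, and $\Tr$ is semifinite on $A'\cap\cM z$.

The products $ab$, with $a\in M$ and $b\in\cB\cap\fn$, span a $\|\cdot\|_2$-dense subspace of $\fn$, and so do their adjoints. Also,
\[
\|E(xw_ky)\|_2\leq\min\big(\|x\|_\infty\|y\|_2,\ \|x\|_2\|y\|_\infty\big).
\]
Approximating first $y$ and then $x$, we reduce \eqref{mixing} to the case $y=ab$ and $x=b'a'$, with $a,a'\in M$ and $b,b'\in\cB\cap\fn$. In that case, $E(xw_ky)=b'E(a'w_ka)b$ tends to $0$ in $\|\cdot\|_2$.

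Theorem \ref{semifinite} gives an orientation $(h_1,h_2)$ of $z$ in $\cM$. A Bessel family in $M_i$ is also one in $\core(M_i)$, and $F:\cM\to M$ is positive, unital and $M$-bimodular. So $(F(h_1),F(h_2))$ is an orientation of $z$ in $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{lem}\label{no-orientation}
Under the assumptions of Theorem \ref{thmA}, the projection $1\in M$ has no orientation.
\end{lem}

\begin{proof}
Suppose that $(h_1,h_2)$ is one. If $f\in M_i$ is a nonzero projection, then \eqref{besselh} for the single element $\varphi(f)^{-1/2}f$ gives
\begin{equation}\label{single}
fh_if\leq\varphi(f)f.
\end{equation}

\emph{Step 1: each $M_i\cap M^\varphi$ contains a projection $p_i\neq0,1$.} By Lemma \ref{easy}(3), $h_i\neq0$. So $E_{M_i}(h_i)\geq\delta f_0$ for some $\delta>0$ and some nonzero projection $f_0\in M_i$. By \eqref{single}, every nonzero projection $f\leq f_0$ in $M_i$ satisfies $\varphi(f)\geq\delta$. Hence $M_i$ has a minimal projection, and so it has a type ${\rm I}$ factor as a direct summand. Let $p_i$ be the projection onto an eigenvector of the density of $\varphi_i$ on that summand. It lies in the centralizer, and $p_i\neq1$ because $M_i\neq\C$.

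\emph{Step 2: equality holds in \eqref{single} where $p_1$ and $p_2$ do not commute.} Put $c=p_1p_2-p_2p_1\in M^\varphi$ and let $r$ be its support projection. We have $c^*=-c$ and $cp_i=(1-p_i)c$. So $r$ commutes with $p_i$, and the polar part of $c$ makes $rp_i$ and $r(1-p_i)$ equivalent in $M^\varphi$. Thus $\varphi(rp_i)=\varphi(r(1-p_i))=\varphi(r)/2$, and
\[
\sum_{i=1}^2\ \sum_{f\in\{p_i,1-p_i\}}\varphi\big(r(\varphi(f)f-fh_if)r\big)=\sum_{i=1}^2\Big(\frac{\varphi(r)}2-\varphi(rh_i)\Big)=0.
\]
The elements $\varphi(f)f-fh_if$ are positive by \eqref{single}, and $\varphi$ is faithful. In particular,
\begin{equation}\label{equality}
fh_2f\,r=\varphi(f)fr\quad\text{for }f\in\{p_2,1-p_2\}.
\end{equation}

\emph{Step 3: the contradiction.} There are $f,g\in\{p_2,1-p_2\}$ and $m\in fM_2g$ with $\varphi(m)=0$ and $\varphi(m^*m)=1$. Indeed, $\varphi$ vanishes on the two off-diagonal corners of $M_2$. If these are zero, then one of the diagonal corners has dimension at least $2$, since $\dim M_2\geq3$.

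The pair $(\varphi(f)^{-1/2}f,\,m)$ is orthonormal, so
\[
\varphi(f)^{-1}fh_2f+mh_2m^*\leq1.
\]
Compressing by $rf$ and using \eqref{equality}, we get $rf+rmh_2m^*r\leq rf$. So $rmh_2=0$. Now \eqref{equality} for $g$ gives $\varphi(g)\,rmr=rmh_2gr=0$, and hence $cmc=0$.

On the other hand, $c=st-ts$ with $s=p_1-\varphi(p_1)$ and $t=p_2-\varphi(p_2)$, so that
\[
cmc=-tsmst+s(tm)st+ts(mt)s-s(tmt)s.
\]
The first term is a reduced word of length $5$ with nonzero letters. By freeness, it is nonzero and orthogonal in $\rL^2(M,\varphi)$ to the other terms, which lie in the span of $1$ and the reduced words of length at most $4$. So $cmc\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose that $A\subset M$ is a Cartan subalgebra. Let $1-z$ be the sum of the minimal projections of $A$. It is fixed by the normalizer of $A$, so it is central in $M$. Since $A$ is maximal abelian, its minimal projections are minimal in $M$. Thus $M(1-z)$ is a direct sum of type ${\rm I}$ factors, and $1-z$ has an orientation by Lemma \ref{easy}(1).

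The algebra $Az$ is diffuse or zero, so it has a sequence of unitaries $w_k$ that tends to $0$ $\sigma$-weakly. Then $\varphi(xw_ky)\to0$ for all $x,y\in M$, and $z$ has an orientation by Theorem \ref{general}. By Lemma \ref{easy}(2), so does $1$. This contradicts Lemma \ref{no-orientation}.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

We use Tomiyama's theorem \cite{To} that the range of a normal conditional expectation on a type ${\rm I}$ von Neumann algebra is of type ${\rm I}$.

\begin{lem}\label{no-orientation-B}
Under the assumptions of Theorem \ref{thmB}, the projection $1\in M$ has no orientation.
\end{lem}

\begin{proof}
Suppose that $(h_1,h_2)$ is one, and put $d=E_{M_1}(h_1)^{1/2}\in B'\cap M_1$. By Lemma \ref{easy}(3), $d\neq0$.

Let $x_1,\dots,x_n\in M_1$ and $\delta>0$, and put $G=[E(x_k^*x_l)]_{k,l}+\delta1\in\mathbf M_n(B)$. The entries of the row $(m_1,\dots,m_n)=(x_1,\dots,x_n)G^{-1/2}$ form a Bessel family. Applying $E_{M_1}$ to \eqref{besselh}, we see that the row $Y=(m_1d,\dots,m_nd)$ is a contraction. Since $d$ commutes with $B$, every column $\xi=(\xi_k)$ of vectors in $\rL^2(M_1)$ satisfies
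\[
\Big\|\sum_kx_kd\xi_k\Big\|^2=\|YG^{1/2}\xi\|^2\leq\langle G\xi,\xi\rangle.
\]
Letting $\delta\to0$, we obtain a nonzero $M_1$-bimodular contraction
\[
\rL^2(M_1)\otimes_B\rL^2(M_1)\to\rL^2(M_1):x\otimes\xi\mapsto xd\xi.
\]
Its polar part $W$ is also bimodular, so $q=WW^*$ is a nonzero central projection of $M_1$. For $T\in\langle M_1,B\rangle$, the operator $W(T\otimes1)W^*$ commutes with the right action of $M_1$, and it equals $Tq$ if $T\in M_1$. This defines a normal conditional expectation from $q\langle M_1,B\rangle q$ onto $M_1q$.

If $B$ is amenable, then so are $\langle M_1,B\rangle=(JBJ)'$ and $M_1q$. If $B$ is of type ${\rm I}$, then so are $\langle M_1,B\rangle$ and, by Tomiyama's theorem, $M_1q$. In each case, this contradicts the assumption on $M_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $M$ were amenable, then $1$ would have an orientation by Lemma \ref{easy}(1). If some Cartan subalgebra $A\subset M$ satisfied $A\npreceq_MB$, then $1$ would have an orientation by Theorem \ref{general}. Lemma \ref{no-orientation-B} excludes both.
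\end{proof}

\section{Proofs of Theorems \ref{thmC} and \ref{thmD}}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $B=\rL^\infty(X)$ and $M=\rL(\cR)$. The splitting of $\cR$ amounts to $M=\rL(\cR_1)\ast_B\rL(\cR_2)$. Here $\rL(\cR_1)$ has no type ${\rm I}$ direct summand and $\rL(\cR_2)\neq B$. By Theorem \ref{thmB}, the factor $M$ is nonamenable and every Cartan subalgebra $A$ satisfies $A\preceq_MB$. Popa's criterion shows that $A$ is unitarily conjugate to $B$. The last assertion follows, because the inclusion $B\subset M$ determines $\cR$ by \cite{FM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Put $D=\rL^\infty(X)$, $B=D\rtimes\Sigma$ and $M_i=D\rtimes\Gamma_i$. The factor $M=D\rtimes\Gamma$ equals $M_1\ast_BM_2$. The algebra $B$ is finite and of type ${\rm I}$, $M_1$ has no type ${\rm I}$ direct summand, and $M_2\neq B$. By Theorem \ref{thmB}, every Cartan subalgebra $A\subset M$ satisfies $A\preceq_MB$.

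Let $(u_g)_{g\in\Gamma}$ be the canonical unitaries. Since $E_B(x)=\sum_{s\in\Sigma}E_D(xu_s^*)u_s$, a net witnessing $A\npreceq_MD$ would also witness $A\npreceq_MB$. So $A\preceq_MD$, and Popa's criterion shows that $A$ is unitarily conjugate to $D$.
\end{proof}

\end{document}
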